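\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\lk}{lk}
\title{Linking and the homology of sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Usher asserts that the Morse differential of a function on a closed oriented manifold is nonzero over a ring $\K$ exactly when the function separates two pseudoboundaries whose linking number is nonzero in $\K$. We give a short proof in characteristic zero, including the construction of an optimal link from stable and unstable manifolds. In every positive characteristic one implication is false as stated. We give a counterexample, and show that our argument proves the whole theorem over every ring once the cycles themselves have coefficients in $\K$. The argument also yields Usher's formula for the rank of the differential over any field, with the rank realized by embedded spheres.
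\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f$ be a Morse function on a closed oriented $n$-manifold $M$, and let $0\leq k\leq n-1$. A Morse--Smale metric determines the integral Morse complex $(CM_*,d)$, which is generated by the critical points of $f$ and computes the homology of $M$. Over a field, the number of critical points of index $k$ exceeds the $k$th Betti number by the sum of the ranks of $d_k$ and $d_{k+1}$. The differential thus accounts for all critical points beyond those forced by the Morse inequalities.

Linking has long been used to produce critical points, as in the Saddle Point Theorem \cite{R} and its homological versions \cite[Chapter II]{C}. Usher \cite{U} discovered that linking also detects the Morse differential. By a \emph{link} we mean a pair $(b_-,b_+)$ of pseudoboundaries, of dimensions $n-k-1$ and $k$, with disjoint supports (see Section \ref{pseudo}). A link has an integer linking number $\lk(b_-,b_+)$ and a \emph{separation}
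\[ \sep(b_-,b_+)=\min_{\supp b_-}f-\max_{\supp b_+}f. \]
For a commutative ring $\K$ with unity, consider two conditions:
\begin{itemize}
\item[(i)] The map $d\co CM_{k+1}\otimes\K\to CM_k\otimes\K$ is nonzero.
\item[(ii)] Some link has positive separation and linking number nonzero in $\K$.
\end{itemize}
The main theorem of \cite{U}, Theorem 1.1 there,\footnote{All references to statements in \cite{U} are to the July 2012 arXiv version.} says that these are equivalent for every $\K$, and that a link of greatest separation can then be built from stable and unstable manifolds. That statement cannot be proved as it stands, because of part (d) below. Parts (a)--(c) are what remains true, and they contain the whole statement in characteristic zero.

\begin{theorem}\label{main1} Let $\K$ be a commutative ring with unity.
\begin{itemize}
\item[(a)] Condition (ii) implies (i).
\item[(b)] If $\K$ has characteristic zero, then (i) implies (ii).
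\item[(c)] If (ii) holds, then among the links whose linking number is nonzero in $\K$ there is one of greatest separation. For a suitable metric, its components $b_+$ and $b_-$ are obtained by gluing together unstable and stable manifolds of $f$, respectively.
\item[(d)] If $\K$ has characteristic $m\geq2$, there is a Morse function on a closed oriented $5$-manifold for which, with $k=1$, (i) holds and (ii) fails.
\end{itemize}
\end{theorem}

\begin{proof} See Corollary \ref{cora}, Proposition \ref{sphere}, Corollary \ref{corc} and Section \ref{example}, respectively.
\end{proof}

The trouble in (d) is that pseudoboundaries are integral objects, while (i) only sees $d$ modulo $m$. Define a \emph{$\K$-link} like a link, but using null-homologous singular cycles with coefficients in $\K$. With this one change the full theorem holds.

\begin{theorem}\label{mainK} For every $\K$, condition (i) holds if and only if some $\K$-link has positive separation and nonzero linking number. In that case there is such a $\K$-link of greatest separation. For a suitable metric, its component $b_+$ lies in the unstable manifolds of the critical points of index at most $k$, and $b_-$ lies in the stable manifolds of those of index at least $k+1$.
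\end{theorem}

\begin{proof} See Section \ref{repair}.
\end{proof}

The second theorem of \cite{U}, Theorem 1.3 there, needs no correction. It involves a signed count $\chi(b_-,b_+)$ of the negative gradient trajectories from $b_+$ to $b_-$. This count is defined for a generic class of links, which we call \emph{admissible} (Section \ref{chords}).

\begin{theorem}\label{main2} Let $\K$ be a field, and fix any Morse--Smale metric. The rank of $d\co CM_{k+1}\otimes\K\to CM_k\otimes\K$ is the greatest rank over $\K$ of a matrix
\[ L_{ij}=\lk(b_{j,-},b_{i,+})+\chi(b_{j,-},b_{i,+}) \]
in which every $(b_{j,-},b_{i,+})$ is an admissible link. This rank is attained by embedded spheres, which may be taken in general position, with no trajectory from any $b_{i,+}$ to any $b_{j,-}$.
\end{theorem}

\begin{proof} See Propositions \ref{upper} and \ref{lower}.
\end{proof}

\subsection{Outline of the paper and relation to earlier work}

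Sections \ref{conv} and \ref{pseudo} recall standard facts. Section \ref{linkcrit} rests on one observation: linking with $b_-$ is a homomorphism on the homology of any sublevel set below $b_-$, and so it is given by a Morse cochain. For the converse, in Section \ref{crittolink}, we take $b_-$ to be the small ascending sphere of a single critical point. These two arguments replace the chain-level operations of \cite{U}, together with the moduli spaces and the infinite-dimensional transversality theory behind them. Only the optimal link requires a gluing construction. Since its bounding chains are supplied by homology, no manifolds with corners are needed, and the gluing is one explicit formula, given in Section \ref{tech}. Section \ref{char} treats positive characteristic.

The comparison of linking numbers with the pairing $\langle w,dz\rangle$ on the Morse complex is Usher's idea, as is the use of the highest critical point in a boundary \cite[Proposition 5.6]{U}. Our main outside input, also used in \cite{U}, is Zinger's identification of pseudocycle bordism with homology \cite{Z}. Lemma \ref{cell} is the classical cellular description of the Morse complex (compare \cite[\S7]{M}), and duality between sublevel and superlevel sets is familiar from persistence theory \cite{CEH}. Lemma \ref{glue} is due to Schwarz \cite[Section 4]{S99}; we reprove it using the local model of \cite{L,BH}. The use of the gradient flow as a chain homotopy in Section \ref{chords} is in the spirit of \cite{HL}. For a related dependence of minimax values on coefficients, see Laudenbach's example in \cite{W}.

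\section{Conventions and Morse theory}\label{conv}

Homology has integer coefficients unless we say otherwise. In an intersection number $A\cdot B$, a point is positive if $TA\oplus TB$ has the orientation of $M$. Boundaries are oriented with the outward normal first.

Fix a Morse--Smale metric, and let $\phi_t$ be the negative gradient flow. Write $|p|$ for the index of a critical point $p$, and orient its stable and unstable manifolds so that $W^s(p)\cdot W^u(p)=1$. For a fixed small $\delta>0$ we have discs
\[ D^u_p=W^u(p)\cap\{f\geq f(p)-\delta\},\qquad D^s_p=W^s(p)\cap\{f\leq f(p)+\delta\}, \]
with boundary spheres $S^u_p$ and $S^s_p$. Let $\langle\cdot,\cdot\rangle$ be the pairing on $CM_*$ for which the critical points are orthonormal. The differential is given by
\[ \langle q,dp\rangle=W^s(q)\cdot S^u_p\qquad(|p|=|q|+1). \]
The Morse differential of $-f$ counts the same trajectories. It equals the transpose $d^*$, up to a sign depending only on the degree. The \emph{support} of a Morse chain is the set of critical points that occur in it, so $\sep(x,y)$ also makes sense for nonzero Morse chains $x$ and $y$. Put
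\[ U_j=\bigcup_{|p|\leq j}W^s(p),\qquad X_j=\bigcup_{|p|\leq j}W^u(p)\subset U_j. \]
Note that $M\setminus X_k$ is the set $U_{n-k-1}$ associated with $-f$.

\begin{lemma}\label{attract} The set $U_j$ is open, $X_j$ is compact, and $W^s(p)$ is closed in $U_{|p|}$. If $x_i\to x\in U_j$ and $t_i\to\infty$, then every limit point of $\phi_{t_i}(x_i)$ lies in $X_j$. In particular, a compact subset of $U_j$ eventually flows into, and stays in, any given neighborhood of $X_j$.
\end{lemma}

\begin{proof} Suppose that $x\in W^s(p)$ and $\phi_{t_i}(x_i)\to x'\in W^u(p')$. A subsequence of the orbit segments from $x_i$ to $\phi_{t_i}(x_i)$ converges to a broken trajectory from $x$ to $x'$. By the Morse--Smale condition, either $p'=p$ or $|p'|<|p|$. This proves the statement about limit points. If all $x_i$ lie in one stable manifold $W^s(p')$, we can choose the $t_i$ so that $x'=p'$. This gives the statements about $U_j$ and $W^s(p)$. The one about $X_j$ follows on replacing $f$ by $-f$.
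\end{proof}

For $a\leq\infty$ let $M^a=\{f<a\}$, and let $CM^a_*$ be the subcomplex generated by the critical points in $M^a$.

\begin{lemma}\label{cell} With any coefficients, $CM_*^a$ computes the homology and cohomology of $M^a$, compatibly with inclusions as $a$ varies. The map
\[ \alpha\mapsto\sum_{|q|=k}(W^s(q)\cdot\alpha)\,q \]
identifies $H_k(U_k\cap M^a)$ with the group of cycles in $CM^a_k$. The map from this group to $H_k(M^a)$ is the quotient by boundaries.
\end{lemma}

\begin{proof} The complement of $U_{j-1}\cap M^a$ in $U_j\cap M^a$ is the disjoint union of the sets $W^s(q)\cap M^a$ with $|q|=j$ and $f(q)<a$. These are closed, contractible submanifolds of codimension $j$. By the Thom isomorphism, the relative homology is concentrated in degree $j$ and is free on the discs $D^u_q$, with coordinates given by intersection with the $W^s(q)$. The connecting homomorphism takes $D^u_q$ to $S^u_q$, so it is $d$. The assertions now follow as they do for the skeleta of a CW complex.
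\end{proof}

\section{Pseudoboundaries and linking numbers}\label{pseudo}

We use the definitions of \cite[Section 6.5]{MS} and \cite[Section 3]{U}. Let $b\co B\to M$ be a smooth map from an oriented $j$-manifold, possibly with boundary. Its \emph{support} $\supp b$ is the closure of its image. Its limit set $\Omega_b$ consists of the limit points of the sequences $b(x_i)$, where $x_i$ leaves every compact subset of $B$. The map is a \emph{pseudochain} if $\Omega_b$ is covered by a smooth image of a manifold of dimension at most $j-2$. It is a \emph{pseudocycle} if also $\partial B=\varnothing$. A \emph{pseudoboundary} is a pseudocycle that is the boundary of a pseudochain.

\begin{theorem}[{Zinger \cite[Theorem 1.1]{Z}}]\label{zinger} For an open set $U\subset M$, the group of $j$-dimensional pseudocycles supported in $U$, modulo those that bound pseudochains supported in $U$, is naturally isomorphic to $H_j(U)$.
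\end{theorem}

The class of $b$ is obtained by pushing forward the fundamental class of a large compact piece of $B$, relative to a small neighborhood of $\Omega_b$. So the intersection numbers in Lemma \ref{cell} can be computed by counting transverse intersections with $b$.

Let $c$ and $c'$ be pseudochains of dimensions $n-k$ and $k+1$ whose boundaries are pseudocycles with disjoint supports. Move $c'$ by a small generic diffeomorphism. For dimension reasons each limit set then misses the support of the other chain, so the fiber product of $c$ and $c'$ is a compact oriented one-manifold. Counting its boundary points gives
\begin{equation}\label{stokes} \partial c\cdot c'=\ep\,(c\cdot\partial c'), \end{equation}
where the sign $\ep$ depends only on $n$ and $k$. The linking number of a link with $b_\pm=\partial c_\pm$ is
\[ \lk(b_-,b_+)=b_-\cdot c_+=\ep\,(c_-\cdot b_+). \]
The two expressions show that it depends on neither $c_-$ nor $c_+$.

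\begin{lemma}\label{hom} If an open set $U$ is disjoint from $\supp b_-$, then $b\mapsto\ep(c_-\cdot b)$ defines a homomorphism $H_k(U)\to\Z$. Similarly, $\lk(b_-,b_+)$ depends on $b_-$ only through its homology class in $M\setminus\supp b_+$.
\end{lemma}

\begin{proof} By \eqref{stokes}, $c_-\cdot\partial c'=0$ when $c'$ misses $b_-$, and $\partial c\cdot c_+=0$ when $c$ misses $b_+$. Now apply Theorem \ref{zinger}.
\end{proof}

\section{From links to the Morse differential}\label{linkcrit}

\subsection{Separated links}

\begin{prop}\label{down} If a link $(b_-,b_+)$ has positive separation and nonzero linking number, there are $z\in CM_{k+1}$ and $w\in CM_k$ with
\[ \langle w,dz\rangle=\lk(b_-,b_+)\qquad\text{and}\qquad\sep(d^*w,dz)\geq\sep(b_-,b_+). \]
\end{prop}

\begin{proof} Let $s=\max_{\supp b_+}f$ and $t=\min_{\supp b_-}f$. Choose $a\in(s,t)$ so that $(s,a)$ contains no critical value. The class of $b_+$ in $H_k(M^a)$ is represented by a Morse cycle supported in $\{f\leq s\}$. Since the class vanishes in $M$, this cycle has the form $dz$.

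Lemma \ref{hom} gives a homomorphism $H_k(M^t)\to\Z$ taking $[b_+]$ to $\lk(b_-,b_+)$. Regard it as a homomorphism on the cycles in $CM^t_k$. These form a direct summand of $CM_k$, because the quotient is torsion-free. So the homomorphism extends to one of the form $\langle w,\cdot\rangle$, and $\langle w,dz\rangle=\lk(b_-,b_+)$. As it vanishes on $d(CM^t_{k+1})$, the chain $d^*w$ is supported in $\{f\geq t\}$.
\end{proof}

\begin{cor}\label{cora} For every $\K$, (ii) implies (i).\end{cor}

\begin{proof} If $\langle w,dz\rangle$ is nonzero in $\K$, so is some matrix entry of $d$.\end{proof}

\subsection{Links joined by trajectories}\label{chords}

Call a link \emph{admissible} if $\supp b_+\subset U_k$ and $\supp b_-\subset M\setminus X_k$. For dimension reasons this holds whenever $b_\pm$, and maps covering their limit sets, are transverse to the stable and unstable manifolds. In particular it follows from the genericity assumed in \cite[Definition 4.6]{U}.

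Let $B_+$ be the domain of $b_+$, and define $Z_T\co[0,T]\times B_+\to M$ by $Z_T(t,x)=\phi_t(b_+(x))$. For an admissible link, Lemma \ref{attract} shows that $\phi_t(\supp b_+)$ misses $\supp b_-$ for all large $t$. Hence
\[ \chi(b_-,b_+)=b_-\cdot Z_T \]
is independent of $T$ once $T$ is large. It is the signed count of trajectories from $b_+$ to $b_-$.

\begin{remark} The number $\Pi(M_{-f},I_{b_+,b_-}M_f)$ in \cite{U} is the intersection number, in $M\times M$, of the map $(x,t)\mapsto(x,\phi_t(x))$ on $M\times(0,\infty)$ with $b_+\times b_-$. Eliminating the first factor of $M$ turns this into $(-1)^kZ_T\cdot b_-$, which equals $-(-1)^{(n-k)(k+1)}\chi(b_-,b_+)$. So our matrix $L$ is the one in \cite[Theorem 1.3]{U}.
\end{remark}

\begin{prop}\label{upper} Over any field, the rank of a matrix $L$ as in Theorem \ref{main2} is at most the rank of $d\co CM_{k+1}\to CM_k$.
\end{prop}

\begin{proof} Let $b_{j,-}=\partial c_j$. For a $k$-dimensional pseudocycle $b$ supported in $U_k$, put $\lambda_j(b)=\ep(c_j\cdot\phi_Tb)$ with $T$ large. Every pseudochain supported in $U_k$ eventually flows off $\supp b_{j,-}$ for good. By Lemma \ref{hom}, $\lambda_j$ is therefore a well-defined homomorphism on $H_k(U_k)=\ker d\subset CM_k$. As before, it extends to some $\langle w_j,\cdot\rangle$. The class of $b_{i,+}$ in $H_k(U_k)$ vanishes in $M$, so it has the form $dz_i$. Since $\partial Z_T=\phi_Tb_+-b_+$, equation \eqref{stokes} gives
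\[ L_{ij}=\ep(c_j\cdot\phi_Tb_{i,+})=\langle w_j,dz_i\rangle. \]
Thus $L$ factors through $d$.
\end{proof}

\section{From the Morse differential to links}\label{crittolink}

\subsection{Ascending and descending spheres}

\begin{prop}\label{sphere} If $\K$ has characteristic zero, then (i) implies (ii).\end{prop}

\begin{proof} Choose $p$ of index $k+1$ with $dp\neq0$. Let $q$ be a highest point of $\supp dp$, and put $a=f(q)+\delta$. By Lemma \ref{cell} and Theorem \ref{zinger}, the cycle $dp$ is represented by a pseudocycle $b_+$ supported in $U_k\cap M^a$, and $b_+$ is a pseudoboundary in $M$. Let $b_-=S^s_q$. This sphere lies at level $a$, so the separation is positive. Since $D^s_q$ contains $W^s(q)\cap M^a$,
\[ \lk(b_-,b_+)=\ep(D^s_q\cdot b_+)=\ep\langle q,dp\rangle. \]
This is a nonzero integer, so it is nonzero in $\K$.
\end{proof}

\begin{prop}\label{lower} There are embedded spheres $b_{p,+}$ and $b_{q,-}$, for $|p|=k+1$ and $|q|=k$, such that each $(b_{q,-},b_{p,+})$ is an admissible link with linking number $\ep\langle q,dp\rangle$, and no trajectory runs from $b_{p,+}$ to $b_{q,-}$. These properties survive small perturbations of the spheres.
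\end{prop}

\begin{proof} Take a compact neighborhood $N_+\subset U_k$ of the spheres $S^u_p$, and a compact neighborhood $N_-\subset M\setminus X_k$ of the spheres $S^s_q$. By Lemma \ref{attract}, there is a $T$ with $\phi_t(N_+)\cap N_-=\varnothing$ for all $t\geq T$. Put $b_{p,+}=\phi_T(S^u_p)$ and $b_{q,-}=S^s_q$. No trajectory runs from the first sphere to the second, even after a small perturbation. In particular $b_{p,+}$ meets $W^s(q)$ only inside $D^s_q$, so the linking number is $\ep(W^s(q)\cdot\phi_TS^u_p)=\ep\langle q,dp\rangle$.
\end{proof}

\subsection{Optimal links}

From now on the metric is also \emph{locally trivial}, meaning Euclidean in a Morse chart around each critical point. Morse--Smale metrics of this kind exist \cite[Proposition 2]{BH}. The following lemma is proved in Section \ref{tech}.

\begin{lemma}\label{glue} Every Morse cycle $y\in CM_k$ is the class in $H_k(U_k)$ of a pseudocycle $b_y$ obtained by gluing together unstable manifolds. Its support lies in $X_k$, and $f$ has the same maximum on $\supp b_y$ as on $\supp y$.
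\end{lemma}

\begin{prop}\label{up} Let $z\in CM_{k+1}$ and $w\in CM_k$ satisfy $\langle w,dz\rangle\neq0$. There is a link, with $b_+$ glued from unstable manifolds and $b_-$ from stable manifolds, such that
\[ \lk(b_-,b_+)=\langle w,dz\rangle\qquad\text{and}\qquad\sep(b_-,b_+)=\sep(d^*w,dz). \]
\end{prop}

\begin{proof} Let $b_+=b_{dz}$, and let $c=\ep\sum_q\langle w,q\rangle D^s_q$, regarded as a disjoint union of oriented discs. Then $\partial c$ lies in $M\setminus X_k$. By Lemma \ref{cell} for $-f$, its class in $H_{n-k-1}(M\setminus X_k)$ is the Morse boundary $\pm d^*w$. Let $b_-$ be the pseudocycle that Lemma \ref{glue}, applied to $-f$, assigns to this class.

Both $b_+$ and $b_-$ are null-homologous in $M$, so they are pseudoboundaries. Their supports lie in $X_k$ and $M\setminus X_k$, and their separation is $\sep(d^*w,dz)$. Finally, $b_-$ is homologous to $\partial c$ in $M\setminus X_k$, and $D^s_q$ meets $X_k$ only at $q$. Lemma \ref{hom} therefore gives
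\[ \lk(b_-,b_+)=\lk(\partial c,b_+)=\ep(c\cdot b_+)=\langle w,dz\rangle.\qedhere \]
\end{proof}

\begin{cor}\label{corc} If (ii) holds, the greatest separation of a link whose linking number is nonzero in $\K$ is
\begin{equation}\label{beta} \max\{\sep(d^*w,dz)\mid z\in CM_{k+1},\ w\in CM_k,\ \langle w,dz\rangle\neq0\text{ in }\K\}. \end{equation}
It is attained by one of the links of Proposition \ref{up}.
\end{cor}

\begin{proof} The set in \eqref{beta} consists of differences of critical values, so it is finite. By Proposition \ref{down}, its maximum is positive and bounds the separation of every such link. Proposition \ref{up} realizes this maximum.
\end{proof}

\section{Positive characteristic}\label{char}

\subsection{A counterexample}\label{example}

Let $\K$ have characteristic $m\geq2$. Starting from a $5$-ball, attach the following handles in order, keeping the manifold oriented:
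\begin{itemize}
\item a $1$-handle $q$;
\item a $2$-handle $p'$ running $m$ times over $q$;
\item a $1$-handle $q'$;
\item a $2$-handle $p$ running once over $q$ and $m$ times over $q'$.
\end{itemize}
This is possible because a loop in an oriented $4$-manifold is homotopic to an embedded circle with trivial normal bundle. Let $M$ be the double of the resulting handlebody. Its remaining handles are the dual ones, of indices $3$, $4$ and $5$. A Morse function and flow adapted to this decomposition have
\[ f(q)<f(p')<f(q')<f(p),\qquad dp'=mq,\qquad dp=q+mq', \]
and no other critical points of index $1$ or $2$. Over $\K$ we have $dp=q$, so (i) holds for $k=1$.

Suppose that (ii) holds. Proposition \ref{down} gives integral chains $z=z_pp+z_{p'}p'$ and $w=w_qq+w_{q'}q'$ with $\sep(d^*w,dz)>0$ and
\[ z_pw_q\equiv\langle w,dz\rangle\not\equiv0\pmod m. \]
The coefficient $mz_p$ of $q'$ in $dz$ and the coefficient $mw_q$ of $p'$ in $d^*w$ are then nonzero integers. Hence $\sep(d^*w,dz)\leq f(p')-f(q')<0$, a contradiction. This proves Theorem \ref{main1}(d).

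\begin{remark} The step of \cite{U} that fails is Lemma 6.6, which writes a Morse boundary over $\K$ as a combination of integral boundaries of no greater height. In our example $q$ is a boundary over $\K$, but the integral boundaries of height at most $f(q)$ are the multiples of $mq$.

If all critical points of index $k$ lie below all those of index $k+1$, as for a self-indexing function, then (i) does imply (ii) for every $\K$. Indeed, choose $p$ and $q$ with $\langle q,dp\rangle\neq0$ in $\K$ and apply Proposition \ref{up}.
\end{remark}

\subsection{Cycles with coefficients in $\K$}\label{repair}

We now prove Theorem \ref{mainK}. Let $(b_-,b_+)$ be a $\K$-link, and let $c_-$ be a singular chain over $\K$ bounding $b_-$. For any open set $U$ disjoint from $\supp b_-$, Poincar\'e duality turns $c_-$ into a class in $H^k(U;\K)$. Its value on a cycle $b$ is the intersection number $c_-\cdot b$. The linking number is again $\ep(c_-\cdot b_+)$. It does not depend on $c_-$, because $b_+$ is null-homologous. It follows that it depends on $b_-$ only through its class in $M\setminus\supp b_+$.

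Propositions \ref{down} and \ref{up} hold for $\K$-links, with $z$ and $w$ now having coefficients in $\K$. Each proof needs one change.

In Proposition \ref{down}, we obtain $w$ directly from Lemma \ref{cell}, as a Morse cocycle representing the class in $H^k(M^t;\K)$ dual to $\ep c_-$.

In Proposition \ref{up}, we replace Lemma \ref{glue} by the classical theorem that, for a locally trivial Morse--Smale metric, the unstable manifolds are the open cells of a CW decomposition of $M$ \cite{L,Q}. The cells $W^u(q)$ with $|q|\leq k$ and $f(q)\leq\max_{\supp y}f$ form a subcomplex $Y\subset X_k$. The inclusions $X_j\subset U_j$ identify its cellular complex with the corresponding subcomplex of $CM_*$. So a Morse cycle $y$ over $\K$ is represented by a singular cycle $b_y$ in $Y$. The support of $b_y$ contains $\supp y$, since $W^s(q)\cap Y=\{q\}$ for $q\in\supp y$.

Now Corollaries \ref{cora} and \ref{corc} follow for $\K$-links as before. It remains to assume (i) and find a $\K$-link with positive separation and nonzero linking number. Choose $p$ with $dp\neq0$ over $\K$, and let $q$ be a highest point of the support of $dp$ over $\K$. Then $\langle q,dp\rangle\neq0$, and $\sep(d^*q,dp)>0$ because $f$ decreases along trajectories. Proposition \ref{up} gives the required $\K$-link.\qed

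\begin{remark} With $z$ and $w$ taken over $\K$, the number \eqref{beta} is the algebraic link separation $\beta^{alg}_k(f;\K)$ of \cite{U}. Thus, whenever (i) holds, $\beta^{alg}_k(f;\K)$ is the greatest separation of a $\K$-link with nonzero linking number, as \cite[Theorem 5.9]{U} asserts for pseudoboundaries. For pseudoboundaries the correct formula is \eqref{beta} with integral chains. The two agree for $\K=\Z$. They also agree for fields of characteristic zero, since the conditions on the supports are linear equations with integer coefficients.
\end{remark}

\section{A technical proof}\label{tech}

\begin{proof}[Proof of Lemma \ref{glue}] Write $y=\sum y_qq$. Let $V_0$ be the disjoint union, over $q$, of $|y_q|$ copies of $W^u(q)$ oriented by the sign of $y_q$. It carries the flow $\phi_t$ and a natural map $b\co V_0\to M$. Call a trajectory in $V_0$ a \emph{separatrix} if its image converges to a critical point $r$ of index $k-1$. There are finitely many separatrices, each with a sign. Since $dy=0$, those ending at each $r$ can be matched in pairs of opposite sign.

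\emph{The domain.} After rescaling, the Morse chart at $r$ has coordinates $(u,v)\in\R^{k-1}\times\R^{n-k+1}$, contains the box $\{|u|\leq1,\ |v|\leq1\}$, and satisfies $\phi_t(u,v)=(e^tu,e^{-t}v)$ there. Let $\gamma$ be a separatrix ending at $r$. Because $V_0$ is transverse to $W^s(r)$, the trajectories of $V_0$ near $\gamma$ cross $\{|v|=1\}$ in a smooth graph $\{(\xi,\theta_\gamma(\xi)):|\xi|<\eta\}$. For small $\eta<1$, the maps
\[ e_\gamma(\xi,t)=\phi_t(\xi,\theta_\gamma(\xi))\qquad(|\xi|<\eta,\ t>0) \]
are diffeomorphisms onto pairwise disjoint open subsets of $V_0$. The orientation sign of $e_\gamma$ is the sign of $\gamma$, up to a factor depending only on $r$.

Put $\rho(\sigma)=e^{-1/|\sigma|}$ and $\rho(0)=0$. For each matched pair $\gamma_+,\gamma_-$, attach to $V_0$ a copy of
\[ P=\{(u,\sigma)\in\R^{k-1}\times\R:\rho(\sigma)|u|<\eta\} \]
by identifying $(u,\sigma)$ with $e_{\gamma_\pm}(\rho(\sigma)u,1/|\sigma|)$ when $\pm\sigma>0$. Call the result $V$. The function $1/|\sigma|$ is monotone in opposite directions on the two sides of $\sigma=0$, and $\gamma_+$ and $\gamma_-$ have opposite signs. So the orientation of $V_0$ extends to $V$.

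\emph{The map.} If $R\geq|u|$ and $0<R\rho(\sigma)\leq1$, the formula for the flow gives
\begin{equation}\label{formula} b(u,\sigma)=\phi_{\log R}\Bigl(u/R,\ R\rho(\sigma)\,\theta_{\gamma_\pm}\bigl(\rho(\sigma)u\bigr)\Bigr). \end{equation}
As $\rho$ vanishes to infinite order at $0$, this extends $b$ smoothly across $\{\sigma=0\}$, which it maps onto $W^u(r)$. The space $V$ is Hausdorff: the copies of $P$ are disjoint open sets, and $b$ distinguishes the added points from the points of $V_0$.

\emph{The limit set.} We show that $\Omega_b\subset X_{k-2}$. Let $x_i$ leave every compact subset of $V$. Since $V_0$ is dense, we may assume that $x_i\in V_0$. After passing to a subsequence, $x_i=\phi_{t_i}(s_i)$, where $t_i\to\infty$ and $s_i\to s$ in one of the spheres $S^u_q\subset V_0$.

If $s$ is not on a separatrix, then $b(s)\in U_{k-2}$. By Lemma \ref{attract}, the limit points of $b(x_i)$ lie in $X_{k-2}$.

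If $s$ is on a separatrix $\gamma$, then eventually $x_i=(u_i,\sigma_i)$ lies in a copy of $P$, with $\sigma_i\to0$ and $\xi_i=\rho(\sigma_i)u_i\to0$. Since $x_i$ leaves every compact set, $|u_i|\to\infty$. Taking $R=|u_i|$ in \eqref{formula} gives
\[ b(x_i)=\phi_{\log|u_i|}\bigl(u_i/|u_i|,\ |\xi_i|\,\theta_\gamma(\xi_i)\bigr). \]
The points in parentheses accumulate only on $W^u(r)\setminus\{r\}\subset U_{k-2}$, so Lemma \ref{attract} applies again.

Thus $b_y=b$ is a pseudocycle. Its support is the closure of the union of the $W^u(q)$ with $y_q\neq0$. This lies in $X_k$, and the maximum of $f$ on it is attained at one of these $q$. For $|q|=k$, the map $b$ meets $W^s(q)$ only at the centers of the copies of $W^u(q)$. Hence $W^s(q)\cdot b=y_q$, and the class of $b$ is $y$.
\end{proof}

\end{document}
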